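# A short proof of the covert capacity region of the multiple-access channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arumugam and Bloch determined the covert capacity region of the $K$-user binary-input multiple-access channel, and the key throughputs needed on its boundary. We give a short, self-contained proof of their full theorem. The converse consists of three direct inequalities. For achievability, the chain rule reduces the problem to one single-user lemma, which gives both reliability and covertness. No step enumerates subsets of users.

## 1. The theorem

A memoryless channel has $K$ binary inputs and two finite-valued outputs. On input $x\in\{0,1\}^K$, the receiver's output has law $P_x$ and the warden's has law $Q_x$. Write $P_0,Q_0$ for the laws when all users send $0$, and $P_k,Q_k$ for the laws when only user $k$ sends $1$. For $\mu\in[0,1]^K$, let $Q_\mu$ be the warden's law under independent Bernoulli$(\mu_k)$ inputs. Logarithms are natural. Put

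$$a_k=D(P_k\|P_0),\qquad b_k=D(Q_k\|Q_0),$$

$$J_u=\sum_k u_k(Q_k-Q_0),\qquad \chi(u)=\sum_z\frac{J_u(z)^2}{Q_0(z)}.$$

The assumptions are those of [1]:

- **(A1)** $Q_x\ll Q_0$ for all $x$. We may therefore assume $Q_0>0$.
- **(A2)** $Q_\mu\ne Q_0$ for $\mu\neq0$.
- **(A3)** $\chi(\rho)>0$ for every probability vector $\rho$.

User $k$ has a message $W_k\in\{1,\dots,M_k\}$ and a key $S_k\in\{1,\dots,L_k\}$. All messages and keys are uniform and independent. The user sends $X_k=X_k(W_k,S_k)\in\{0,1\}^n$. The receiver decodes all messages from its output $Y$ and the keys $S$, with error probability $\varepsilon$. The warden's output $Z$ has law $\widehat Q$, and $\delta=D(\widehat Q\|Q_0^n)$.

A pair $(r,s)\in[0,\infty)^K\times[0,\infty]^K$ is *achievable* if some sequence of codes has $\varepsilon\to0$, $0<\delta\to0$, and, for all $k$,

$$\liminf_{n\to\infty}\frac{\log M_k}{\sqrt{n\delta}}\ge r_k,\qquad \limsup_{n\to\infty}\frac{\log L_k}{\sqrt{n\delta}}\le s_k .$$

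The *covert capacity region* is the closure of the set of $r$ that are achievable with some $s$. It is easiest to determine all achievable pairs at once.

**Theorem.** *The pair $(r,s)$ is achievable if and only if some $t\in[0,\infty)^K$ satisfies*

$$\chi(t)\le2,\qquad r_k\le a_kt_k,\qquad s_k\ge[b_k-a_k]^+\,t_k\quad\text{for all }k. \tag{1}$$

If $a_k=\infty$, both constraints on user $k$ are read as void.

**Corollary** ([1, Theorem 1]). *For a probability vector $\rho$, let $t(\rho)=\sqrt{2/\chi(\rho)}\,\rho$. The covert capacity region is*

$$\bigcup_\rho\{r\ge0:\ r_k\le a_kt_k(\rho)\text{ for all }k\}.$$

*If $0<a_k<\infty$ for all $k$, then at the point $r=(a_kt_k(\rho))_k$ the achievable key throughputs are exactly those with $s_k\ge[b_k-a_k]^+t_k(\rho)$ for all $k$.*

*Proof.* Since $\chi$ is a quadratic form, the vectors $t\ge0$ with $\chi(t)\le2$ are exactly the vectors $\tau\,t(\rho)$ with $0\le\tau\le1$. This gives the stated region, which is closed because the simplex is compact.

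At $r=(a_kt_k(\rho))_k$, any $t$ satisfying (1) has $t\ge t(\rho)$, so the key bounds are necessary. The choice $t=t(\rho)$ shows that they are sufficient. ∎

The condition $0<a_k<\infty$ is implicit in [1]; see Section 7.

## 2. Previous proofs and what is new

The square-root law for covert communication is due to Bash, Goeckel and Towsley [2]. Wang, Wornell and Zheng [3] and Bloch [4] found the single-user constant, and [4] also found the key length.

Arumugam and Bloch [1] proved the Corollary. They analyze decoding and soft covering separately, each with $2^K-1$ typicality conditions and Bernstein's inequality. Their converse expands mutual informations over subsets of users.

Cho and Lee [5] extended the result to interference channels, and their argument gives the simplest earlier route that I know. They decode each user by treating the others as noise, and they shorten the message converse. They import from [1] the multi-user soft-covering lemma and the lower bound on $\delta$, and from [4] the reliability lemma. Bounhar, Sarkiss and Wigger [6] found the full message–key tradeoff in a broader model, with non-covert users and local randomness.

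What is new here is the proof, not the capacity formula or the tradeoff. There are three main simplifications.

1. **Multi-user soft covering is not needed.** We reveal the other users' codewords to the warden and apply the chain rule, in (10). This asymptotically costs nothing, because the others are almost always silent.
2. **One estimate gives both reliability and covertness.** Both become statements about a slightly perturbed single-user channel. They follow from the same moment bound (9), used with opposite signs of the exponent. No typical sets appear.
3. **The converse needs no subset expansions.** The key bound (6) follows directly from superadditivity of divergence, whereas [1] subtracts two expanded multi-user mutual informations. In the message bound (5), one binary entropy absorbs all interference terms, so no assumption on the receiver's channel is needed.

Several ingredients are borrowed. Sparse random coding and the closing Pinsker step follow [4, 1], and the convexity step in (4) follows [3, 4]. Separate decoding, and splitting the message bound according to the other users' letters, follow [5]. The bound on information per transmitted $1$ is Verdú's [7]. Inequality (7) is the classical random-coding bound, and (8) is the Jensen bound for resolvability; see [8, 9]. Other reductions of multi-user covering to single-user problems appear in [10, 11].

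The proof below relies on none of these papers. It uses only textbook facts about entropy and divergence.

## 3. Two elementary facts

Write $|\cdot|$ for the $\ell^1$ norm, $h$ for binary entropy, and $X_{-k}$ for the codewords of all users other than $k$.

The polynomial $\mu\mapsto Q_\mu$ satisfies $Q_\mu=Q_0+J_\mu+O(|\mu|^2)$. For a distribution $Q_0+v$, Taylor's formula gives

$$D(Q_0+v\|Q_0)=\tfrac12\sum_z v(z)^2/Q_0(z)+O(|v|^3).$$

By (A3), there is $c>0$ with $\chi(u)\ge c|u|^2$ for all $u\ge0$. Hence, as $u\to0$ with $u\ge0$,

$$Q=Q_0+J_u+o(|u|)\quad\Longrightarrow\quad D(Q\|Q_0)=(1+o(1))\,\chi(u)/2. \tag{2}$$

Next, every random sequence $Z=(Z_1,\dots,Z_n)$ satisfies

$$D(\mathrm{Law}(Z)\|Q_0^n)\ge\sum_jD(\mathrm{Law}(Z_j)\|Q_0), \tag{3}$$

because the difference between the two sides is $\sum_jH(Z_j)-H(Z)$.

## 4. Converse

Take codes achieving $(r,s)$. Define

$$\mu_{kj}=\Pr(X_{kj}=1),\qquad \mu_j=(\mu_{kj})_k,\qquad w=\sum_j\mu_j,\qquad \theta=\max_j|\mu_j|.$$

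Thus $w_k$ is the mean weight of user $k$'s codeword. The users are independent, so $Z_j\sim Q_{\mu_j}$.

**Covertness.** By (3), $D(Q_{\mu_j}\|Q_0)\le\delta\to0$ for all $j$. The continuous function $\mu\mapsto D(Q_\mu\|Q_0)$ on the compact cube vanishes only at $0$, by (A2). Therefore $\theta\to0$.

It follows that $\bar Q=\frac1n\sum_jQ_{\mu_j}$ equals $Q_0+J_{w/n}+O(\theta|w|/n)$. By (3), convexity and (2),

$$n\delta\ \ge\ n^2D(\bar Q\|Q_0)=(1+o(1))\,\chi(w)/2. \tag{4}$$

So $w/\sqrt{n\delta}$ is bounded. Pass to a subsequence on which it converges to some $t$. Then $\chi(t)\le2$.

**Messages.** Fix $k$ with $a_k<\infty$. For large $n$, Fano's inequality gives $H(W_k|Y,S)\le h(\varepsilon)+\varepsilon\log M_k$. This entropy vanishes when $M_k=1$, so in all cases it is $o(1)\log M_k$. Since $W_k$ is independent of $(S,X_{-k})$ and the channel is memoryless,

$$(1-o(1))\log M_k\le I(W_k;Y|S,X_{-k})\le H(Y|X_{-k})-H(Y|X_k,X_{-k})\le\sum_jI(X_{kj};Y_j|X_{-k,j}).$$

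Split the $j$th term into two cases.

- Given $X_{-k,j}=0$, the mutual information equals $\mu_{kj}a_k-D\big((1-\mu_{kj})P_0+\mu_{kj}P_k\,\big\|\,P_0\big)\le\mu_{kj}a_k$.
- The event $X_{-k,j}\neq0$ has probability at most $|\mu_j|$. On it, the mutual information is at most $H(X_{kj})\le h(\theta)$, once $\theta\le1/2$.

Summing over $j$,

$$(1-o(1))\log M_k\le a_kw_k+h(\theta)\,|w|. \tag{5}$$

**Keys.** Condition on any value of $X_k$ with $X_{kj}=1$. The other users all send $0$ at time $j$ with probability at least $1-\theta$. So the conditional law of $Z_j$ is $Q_k+O(\theta)$, and its divergence from $Q_0$ is $b_k+o(1)$, uniformly in $j$ and in the codeword.

Apply (3) conditionally on $X_k$, and keep only the positions with $X_{kj}=1$:

$$\log(M_kL_k)+\delta\ \ge\ I(X_k;Z)+\delta=\mathbb E\,D\big(\mathrm{Law}(Z|X_k)\,\big\|\,Q_0^n\big)\ \ge\ (b_k-o(1))\,w_k. \tag{6}$$

Divide (5) and (6) by $\sqrt{n\delta}$, and note that $\delta/\sqrt{n\delta}\to0$. Along the subsequence,

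$$\frac{\log M_k}{\sqrt{n\delta}}\le a_kt_k+o(1),\qquad \frac{\log M_k+\log L_k}{\sqrt{n\delta}}\ge b_kt_k-o(1).$$

Thus $r_k\le a_kt_k$ and $s_k\ge(b_k-a_k)t_k$. Since also $s_k\ge0$, (1) holds. ∎

## 5. One single-user lemma

**Lemma.** *Fix distributions $U_0,U_1$ on a finite set, and let $d=D(U_1\|U_0)\in[0,\infty]$. Let $p=p_n\to0$ with $np\to\infty$. Let $(V_0,V_1)$ be a binary-input memoryless channel, depending on $n$, with $V_x=U_x+O(p)$.*

*Draw a codebook $C$ of $N$ words of length $n$ with independent Bernoulli$(p)$ letters, where $(\log N)/(np)\to R<\infty$. Send a uniformly chosen word, and call the output $Y$. There is $c>0$ such that, for large $n$:*

*(a) if $R<d$, the maximum-likelihood error probability, averaged over $C$, is at most $e^{-cnp}$;*

*(b) if $R>d$, then $I(C;Y)\le e^{-cnp}$.*

*Proof.* Let $V=(1-p)V_0+pV_1$, so that $Y\sim V^n$. Let

$$\ell_i=\prod_j\frac{V_{C_{ij}}(Y_j)}{V(Y_j)}$$

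be the likelihood ratio of word $i$. Then $I(C;Y)=\mathbb E\log\big(\frac1N\sum_i\ell_i\big)$. By symmetry, we may compute both this expectation and the error probability assuming that word $1$ was sent, counting ties as errors. Given word $1$ and $Y$, every other $\ell_i$ then has mean $1$.

*Both quantities are bounded by a moment.* An error requires $\ell_i\ge\ell_1$ for some $i\ne1$. The union bound and Markov's inequality give

$$\Pr(\text{error})\le\mathbb E\min(1,N/\ell_1)\le\mathbb E\big[(\ell_1/N)^\lambda\big]\qquad(-1<\lambda<0). \tag{7}$$

For $0<\lambda<1$ and $u\ge0$, we have $\lambda\log(1+u)\le\log(1+u^\lambda)\le u^\lambda$. So Jensen's inequality gives

$$I(C;Y)\le\mathbb E\log(1+\ell_1/N)\le\lambda^{-1}\,\mathbb E\big[(\ell_1/N)^\lambda\big]\qquad(0<\lambda<1). \tag{8}$$

*Estimating the moment.* Fix $\lambda\in(-1,1)$, negative in case (a) and positive in case (b). Omit letters with $V(y)=0$ from all sums. By independence,

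$$\mathbb E[\ell_1^\lambda]=\big((1-p)A_0+pA_1\big)^n,\qquad A_x=\sum_yV_x(y)^{1+\lambda}V(y)^{-\lambda}.$$

We claim that

$$A_0\le1+O(p^2),\qquad A_1\to g(\lambda):=\sum_{y:\,U_0(y)>0}U_1(y)^{1+\lambda}U_0(y)^{-\lambda}.$$

In case (a), Hölder's inequality gives $A_0\le1$, and continuity gives the limit of $A_1$.

In case (b), $d<\infty$, so $U_1\ll U_0$. Where $U_0(y)>0$, the value $V(y)$ stays bounded away from zero. Where $U_0(y)=0$, we have $V_x(y)=O(p)$ and $V_x(y)/V(y)\le1/p$ for $x=0,1$. The latter letters therefore contribute $O(p^{1-\lambda})$ to $A_1$, and $O(1)$ to $\sum_y(V_1-V_0)^2/V$. Hence $A_1\to g(\lambda)$, and Jensen's inequality gives

$$A_0\le\Big(\sum_y\frac{V_0^2}{V}\Big)^{\lambda}=\Big(1+p^2\sum_y\frac{(V_1-V_0)^2}{V}\Big)^{\lambda}=1+O(p^2).$$

This proves the claim. Using $1+u\le e^u$, we obtain

$$\mathbb E\big[(\ell_1/N)^\lambda\big]\le\exp\Big(np\,\big[g(\lambda)-1-\lambda R+o(1)\big]\Big). \tag{9}$$

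*Choosing $\lambda$.* If $d<\infty$, then $g(0)=1$ and $g'(0)=d$. Thus $g(\lambda)-1-\lambda R=\lambda(d-R)+O(\lambda^2)$, which is negative for small $\lambda$ with the sign of $R-d$. If $d=\infty$, then $g(0)<1$, so any sufficiently small negative $\lambda$ works. Substituting (9) into (7) or (8) completes the proof. ∎

## 6. Achievability

First suppose that $\chi(t)=2$ and every $t_k>0$. Choose $R_k\in(0,a_k)$, or $R_k=0$ if $a_k=0$. Choose $R_k'\ge0$ with $R_k+R_k'>b_k$. Set

$$\mu=n^{-2/3}\,t,\qquad M_k=\lceil e^{R_kn\mu_k}\rceil,\qquad L_k=\lceil e^{R'_kn\mu_k}\rceil.$$

Independently for each $k$, draw a codebook $C_k$ of $M_kL_k$ words, indexed by message and key, with independent Bernoulli$(\mu_k)$ letters. Write $C=(C_1,\dots,C_K)$.

**The channels seen by one user.** Include the codebooks in the random experiment. Then $X_{-k}$ is i.i.d. over time and independent of $(C_k,W_k,S_k)$. At each time it is zero with probability $1-O(\mu_k)$. So the following two channels are memoryless and satisfy the hypothesis of the Lemma with $p=\mu_k$.

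- The channel $X_k\mapsto Y$ has limit $(P_0,P_k)$, so $d=a_k$.
- The channel $X_k\mapsto(Z,X_{-k})$ has limit $(Q_0,Q_k)$ with a constant zero appended to the output, so $d=b_k$.

**Reliability.** Decode $W_k$ by maximum likelihood for the first channel, among the $M_k$ words selected by $S_k$. If $a_k=0$, then $M_k=1$ and there is nothing to decode. Part (a) and a union bound over users give $\mathbb E\,\varepsilon\le e^{-\Omega(n^{1/3})}$.

**Covertness.** Given $X_{-k}$, the codebooks $C_{<k}$ are independent of $(C_k,Z)$. Hence

$$I(C;Z)=\sum_kI(C_k;Z|C_{<k})\le\sum_kI(C_k;Z,X_{-k},C_{<k})=\sum_kI(C_k;Z,X_{-k}). \tag{10}$$

By part (b) for the second channel, each term on the right is at most $e^{-\Omega(n^{1/3})}$.

Averaged over the codebooks, $Z\sim Q_\mu^n$. Thus $I(C;Z)=\mathbb E\,\Delta$, where $\Delta=D(\widehat Q\|Q_\mu^n)$. We can therefore fix codebooks with $\varepsilon+\Delta\le e^{-\Omega(n^{1/3})}$. For these codebooks,

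$$\delta-nD(Q_\mu\|Q_0)=\Delta+\sum_z\big(\widehat Q(z)-Q_\mu^n(z)\big)\log\frac{Q_\mu^n(z)}{Q_0^n(z)}.$$

Since $Q_\mu\to Q_0>0$, the logarithm has absolute value at most $n$ for large $n$. By Pinsker's inequality, the right side has absolute value at most $\Delta+n\sqrt{2\Delta}=o(1/n)$. Now (2) gives

$$\delta\sim n\chi(\mu)/2=n^{-1/3},\qquad\sqrt{n\delta}\sim n^{1/3}.$$

Since $n\mu_k=t_kn^{1/3}$, these codes achieve $r_k=R_kt_k$ and $s_k=R'_kt_k$.

**Limiting cases.** Lowering $r$ or raising $s$ preserves achievability. So does taking limits. Indeed, given achievable pairs $(r^i,s^i)\to(r,s)$, choose $n_1<n_2<\cdots$ so that the $i$th code sequence meets its requirements to within $1/i$ for $n\ge n_i$. Use that sequence for $n_i\le n<n_{i+1}$.

Letting $R_k\to a_k$ and $R_k'\to[b_k-a_k]^+$ therefore gives every pair satisfying (1) with this $t$.

For $0<\tau<1$, use the code of length $\lceil\tau^2n\rceil$ and pad it with zeros to length $n$. Padding changes neither $\varepsilon$ nor $\delta$, so it multiplies all throughputs by $\tau$. This covers every $t$ with positive coordinates and $\chi(t)\le2$. Every remaining $t$ in (1) is a limit of these. ∎

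## 7. The conventions of [1]

We check that the Corollary has the full strength of the original statement.

The boundary points "characterized by $\rho$" in [1] are those attaining all $K$ message bounds with equality; see [1, Proposition 2]. The Corollary covers every such point. The paper [1] also takes $a_k<\infty$: it states that its bounds are finite, and its converse uses $P_k\ll P_0$.

Finally, [1] considers only codes with $M_k\to\infty$ for all $k$. Our codes have this property whenever $a_k>0$. The limiting argument preserves it if we also require $M_k\ge i$ for $n\ge n_i$.

Conversely, this convention forces $a_k>0$. By (2), (A2) and compactness, $D(Q_\mu\|Q_0)\ge c|\mu|^2$ on the whole cube, for some $c>0$. So (3) gives $\sum_j|\mu_j|^2\le\delta/c\to0$. With probability $1-o(1)$, therefore, no two users ever send $1$ at the same time. For such inputs, if $P_k=P_0$, silencing user $k$ does not change the law of $Y$. Then $1-\varepsilon\le1/M_k+o(1)$, and so $M_k=1$ for large $n$.
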